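# A short proof of Schweitzer's spectral invariance theorem for smooth crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweitzer proved that the smooth crossed product of a strongly spectral invariant Fréchet subalgebra by a tempered action of a compactly generated Type R Lie group of polynomial growth is spectral invariant in the C\*-crossed product. We give a short, self-contained proof of the full theorem. A generating-function estimate bounds the growth of convolution powers in all seminorms at once. After that, the Cauchy–Schwarz inequality and two Neumann series suffice.

## 1. The theorem

Let $G$ be a locally compact group. A *gauge* is a Borel function $\tau\colon G\to[0,\infty)$, bounded on compact sets, with $\tau(e)=0$, $\tau(g^{-1})=\tau(g)$ and $\tau(gh)\le\tau(g)+\tau(h)$. Put $w=1+\tau$. Our growth hypothesis is

$$V:=\int_G w(g)^{-d}\,dg<\infty\quad\text{for some }d\in\mathbb N. \tag{1}$$

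The main example is the *word gauge* $\tau(g)=\min\{n: g\in U^n\}$ of a compactly generated group of polynomial growth. Here $U$ is an open, symmetric, relatively compact generating neighbourhood of $e$. If $U^n$ has measure $O(n^k)$, then (1) holds with $d=k+2$.

Let $B$ be a C\*-algebra with norm $|\cdot|$. Let $A\subseteq B$ be a dense, continuously included Fréchet algebra, with defining seminorms $|\cdot|_0=|\cdot|,\ |\cdot|_1,\ |\cdot|_2,\dots$. We call $A$ *strongly spectral invariant* in $B$ if there is $C>0$ such that, for every $m$, there are $D$ and $p$ with

$$|a_1\cdots a_n|_m\le DC^n\sum_{k_1+\dots+k_n\le p}|a_1|_{k_1}\cdots|a_n|_{k_n}\qquad(n\ge1,\ a_i\in A). \tag{2}$$

Replacing $|\cdot|_0$ by an equivalent norm changes only $C$ and $D$.

Let $\alpha$ be a continuous action of $G$ on $B$ by \*-automorphisms that restricts to a continuous action on $A$. It is *tempered* if, for every continuous seminorm $\nu$ on $A$, there are a continuous seminorm $\nu'$ and $s\in\mathbb N$ with

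$$\nu(\alpha_g a)\le w(g)^s\,\nu'(a)\qquad(g\in G,\ a\in A). \tag{3}$$

Let $\mathcal L=L_1^\tau(G,A)$ be the Fréchet space of strongly measurable functions $f\colon G\to A$, modulo null functions, for which all the seminorms

$$P_{q,m}(f)=\int_G w(g)^q\,|f(g)|_m\,dg\qquad(q,m\in\mathbb N)$$

are finite. By (3) and $w(gh)\le w(g)w(h)$, it is a Fréchet algebra under

$$(f_1*f_2)(g)=\int_G f_1(h)\,\alpha_h\big(f_2(h^{-1}g)\big)\,dh .$$

Suppose $G$ is a Lie group, possibly disconnected, with Lie algebra $\mathfrak g$. For $X\in\mathfrak g$, put $X\varphi(g)=\frac{d}{dt}\big|_{t=0}\varphi(\exp(-tX)g)$. The *smooth crossed product* $\mathcal S=G\rtimes^\tau A$ consists of the smooth $\varphi\colon G\to A$ such that $X_1\cdots X_k\varphi\in\mathcal L$ for all $k\ge0$ and $X_i\in\mathfrak g$. Its seminorms are $P_{q,m}(X_1\cdots X_k\varphi)$. We say that $\tau$ *bounds* $\mathrm{Ad}$ if $\|\mathrm{Ad}_g\|$ is bounded by a polynomial in $\tau(g)$. We say that $G$ *acts differentiably* on $A$ if every map $g\mapsto\alpha_g(a)$ is smooth as a map into $A$.

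Let $\mathcal B$ be either the full or the reduced C\*-crossed product of $B$ by $G$, with norm $\|\cdot\|_*$. Both $\mathcal L$ and $\mathcal S$ are dense in $L^1(G,B)$, and hence in $\mathcal B$.

A superscript $+$ means that a new unit is adjoined. A dense subalgebra $\mathcal A\subseteq\mathcal B$ is *spectral invariant* if every element of $\mathcal A^+$ that is invertible in $\mathcal B^+$ is invertible in $\mathcal A^+$. An invertible element has nonzero scalar part, so it suffices to test elements $1-f$ with $f\in\mathcal A$. If $\mathcal A$ already has a unit $1_{\mathcal A}$, testing $a+(1-1_{\mathcal A})$ recovers the usual unital statement.

> **Theorem** (Schweitzer [S1, Corollary 7.16], for the word gauge). Assume (1), (2) and (3).
>
> **(a)** $\mathcal L$ is spectral invariant in $\mathcal B$.
>
> **(b)** Suppose that $G$ is a Lie group, and that either $\tau$ bounds $\mathrm{Ad}$ or $G$ acts differentiably on $A$. Then $\mathcal S$ is a Fréchet algebra and is spectral invariant in $\mathcal B$.
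>
> **(c)** In particular, (b) applies to the word gauge of every compactly generated Lie group of polynomial growth that is of *Type R*, meaning that all eigenvalues of all $\mathrm{Ad}_g$ have modulus one.

## 2. Previous proofs and what is new

The scalar theory goes back to Hulanicki [H] and Pytlik [P]. Bost [Bo] treated crossed products by elementary abelian groups.

The only proof of the full theorem that I know is Schweitzer's. It has three stages.

1. An estimate of $n$-fold products transfers (2) to the inclusion $\mathcal L\subseteq L^1(G,B)$ [S1, 6.7].
2. Condition (2) is shown to imply spectral invariance [S1, 1.7, 1.17, 1.18]. The radius obtained for the Neumann series depends on the seminorm. The argument therefore passes through $m$-convexity, Banach completions and Michael's invertibility theorem.
3. Pytlik's method is extended to C\*-algebra coefficients [S1, 7.2–7.14]. This uses three lemmas, a radius optimization, Hulanicki's lemma, a maximal-ideal criterion and amenability.

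Later work treats parts of the theorem more efficiently, or in other generality. Flores [F1] handles weighted $L^1$-algebras of Fell bundles, which covers stage 3. He proves a strengthened Young inequality and, for the bounded functions in these algebras, an inequality $\|f^4\|\le K\|f\|^{4-\theta}\|f\|_*^\theta$. See [SS, F3] for related inequalities. In [F2] he gives a short analogue of stages 1 and 2 when $A$ is a Banach differential subalgebra and the action on $A$ is isometric. These results do not cover Fréchet coefficients under (2) and (3), for which Schweitzer's first two stages were still needed.

**What is new is the proof, chiefly that of Lemma 1.** It turns the sum in (2), the weight and the growth of the action into a single product, so the convolution integral factorizes. The resulting radius of convergence is the same for every seminorm, and the Neumann series converges in $\mathcal L$ itself. This replaces stages 1 and 2. The same lemma then reduces stage 3 to two applications of Cauchy–Schwarz. We use no $m$-convexity, Banach completions, Hulanicki lemma, symmetry theory, amenability or structure theory of groups of polynomial growth.

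The other ideas have precedents:

- Introducing the parameter $t$ in Lemma 1 is the device known as Rankin's trick.
- Lemma 2 streamlines Pytlik's absorption argument. Its pointwise estimate is a form of [S1, Lemma 7.4] and of the Young inequality in [F1].
- The density argument in the proof of (a) is standard; see [Ba].
- The reduction of (b) to a one-sided ideal property follows [S1, Lemma 6.21].
- The trace argument for (c) is Burnside's, and its conclusion is classical for distal linear groups; see [CG].

All of these steps are proved below.

## 3. Proof of (a)

Write $\|f\|_1,\|f\|_2,\|f\|_\infty$ for the Lebesgue norms of $g\mapsto|f(g)|$. Powers of $f$ are convolution powers. For $f\in\mathcal L$, put

$$r(f)=\sup_{q,m}\ \limsup_{n\to\infty}P_{q,m}(f^n)^{1/n}.$$

If $r(f)<1$, then $\sum_{n\ge1}f^n$ converges in $\mathcal L$, so $1-f$ is invertible in $\mathcal L^+$.

The value of $r$ is unchanged if the supremum is taken over all continuous seminorms on $\mathcal L$. Applying the seminorms $x\mapsto P_{q,m}(f^i*x)$, $0\le i<k$, to the powers of $f^k$ gives

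$$r(f)^k\le r(f^k)\qquad(k\ge1). \tag{4}$$

**Lemma 1.** *For every $f\in\mathcal L$, we have $r(f)\le C\|f\|_1$, where $C$ is the constant in (2).*

*Proof.* Fix $q$ and $m$, and take $D,p$ from (2). Put $\nu=|\cdot|_1+\dots+|\cdot|_p$, and take $\nu',s$ from (3). For $0<t\le1$, every index in the sum (2) satisfies $1\le t^{-p}\,t^{k_1}\cdots t^{k_n}$. Hence

$$|a_1\cdots a_n|_m\le DC^nt^{-p}\prod_{i=1}^n\sum_{k=0}^pt^k|a_i|_k\le DC^nt^{-p}\prod_{i=1}^n\big(|a_i|+t\,\nu(a_i)\big). \tag{5}$$

Fix $0<\varepsilon\le1$. For $g_1,\dots,g_n\in G$, put

$$a_i=\alpha_{g_1\cdots g_{i-1}}\big(f(g_i)\big),\qquad W=\varepsilon^{-1}\prod_{i=1}^n\big(1+\varepsilon\tau(g_i)\big),\qquad t=\varepsilon W^{-s}.$$

Subadditivity gives $w(g_1\cdots g_j)\le1+\sum_{i=1}^n\tau(g_i)\le W$ for $0\le j\le n$. In particular $t\le 1$. Since $\alpha$ is isometric on $B$, (3) gives

$$|a_i|+t\,\nu(a_i)\le|f(g_i)|+\varepsilon\,\nu'(f(g_i)).$$

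Put $\kappa=q+sp$ and

$$F_\varepsilon(g)=\big(1+\varepsilon\tau(g)\big)^\kappa\,\big(|f(g)|+\varepsilon\,\nu'(f(g))\big).$$

Since $W^qt^{-p}=\varepsilon^{-p}W^\kappa$, inequality (5) yields

$$w(g_1\cdots g_n)^q\,|a_1\cdots a_n|_m\le D\,\varepsilon^{-p-\kappa}\,C^n\prod_{i=1}^nF_\varepsilon(g_i).$$

By the definition of convolution and left invariance of Haar measure, $P_{q,m}(f^n)$ is at most the integral of the left side over $G^n$. Therefore

$$P_{q,m}(f^n)\le D\,\varepsilon^{-p-\kappa}\Big(C\int_GF_\varepsilon\Big)^n .$$

Take $n$th roots, let $n\to\infty$, and then let $\varepsilon\to0$. We have $F_\varepsilon\le F_1$, and $F_1$ is integrable because $f\in\mathcal L$. So $\int F_\varepsilon\to\|f\|_1$ by dominated convergence. ∎

Next, note that $G$ is unimodular. Indeed, by (1) the set $\{w\le R\}$ has measure at most $VR^d$. If $\Omega$ is a compact neighbourhood of $e$, then $w=O(n)$ on $\Omega g^n$. Thus $\Delta(g)^n\operatorname{vol}(\Omega)=\operatorname{vol}(\Omega g^n)=O(n^d)$. So $\Delta(g)\le1$ for every $g$, and hence $\Delta=1$.

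Let $\mathcal J=\{f\in\mathcal L:\|f\|_\infty<\infty\}$. This is a left ideal of $\mathcal L$, because $\|f_1*f_2\|_\infty\le\|f_1\|_1\|f_2\|_\infty$. It contains $C_c(G)\otimes A$, so it is dense in $\mathcal B$.

**Lemma 2.** *For every $f\in\mathcal J$, we have $r(f)\le\|f\|_*$.*

*Proof.* Represent $B$ faithfully on a Hilbert space $\mathcal H$. In the regular representation on $L^2(G,\mathcal H)$, the element $f$ acts by

$$(T\xi)(g)=\int_G\alpha_{g^{-1}}(f(h))\,\xi(h^{-1}g)\,dh,$$

and $\|T\|\le\|f\|_*$. By Cauchy–Schwarz and unimodularity, $\|(T\xi)(g)\|\le\|f\|_2\|\xi\|_2$ for every $g$. Here $\|f\|_2$ is finite, since $f$ is bounded and integrable.

Choose a bounded representative of $f$, so that $f^{n+1}=f*f^n$ is defined at every point. For a unit vector $\eta\in\mathcal H$, put $\xi_n(g)=\alpha_{g^{-1}}(f^n(g))\eta$. Then $\xi_{n+1}=T\xi_n$ at every point, and $\|\xi_1\|_2\le\|f\|_2$. For $n\ge2$ it follows that

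$$\|\xi_n(g)\|\le\|f\|_2\,\|T^{n-2}\xi_1\|_2\le\|f\|_2^2\,\|f\|_*^{n-2}.$$

Taking the supremum over $\eta$ and $g$ gives

$$\|f^n\|_\infty\le\|f\|_2^2\,\|f\|_*^{n-2}. \tag{6}$$

For any $u\in\mathcal J$, Cauchy–Schwarz and (1) give

$$\|u\|_1^2\le\int_G w^{-d}\int_G w^d|u|^2\le V\,\|u\|_\infty\,P_{d,0}(u). \tag{7}$$

Now combine (4), Lemma 1, (7) and (6):

$$r(f)^{2n}\le r(f^n)^2\le C^2\|f^n\|_1^2\le C^2\,V\,\|f\|_2^2\,\|f\|_*^{n-2}\,P_{d,0}(f^n).$$

Taking $n$th roots and letting $n\to\infty$ gives $r(f)^2\le\|f\|_*\,r(f)$. Since $r(f)$ is finite by Lemma 1, the result follows. ∎

**Proof of (a).** Let $f\in\mathcal L$, and suppose that $1-f$ is invertible in $\mathcal B^+$. Write $f=u+v$, where $u=f\cdot 1_{\{|f|\le R\}}\in\mathcal J$ and $R$ is so large that $C\|v\|_1<1$. By Lemma 1, $1-v$ is invertible in $\mathcal L^+$. It remains to invert

$$x=(1-v)^{-1}(1-f)=1-(1-v)^{-1}u\ \in\ 1+\mathcal J .$$

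This element has an inverse in $1+\mathcal B$. By density, there is $y\in1+\mathcal J$ with $\|1-yx\|_*<1$. Since $1-yx\in\mathcal J$, Lemma 2 shows that $yx$ is invertible in $\mathcal L^+$. Hence $x^{-1}=(yx)^{-1}y\in\mathcal L^+$. ∎

## 4. Proof of (b)

It suffices to prove the following lemma. Indeed, suppose $\varphi\in\mathcal S$ and $1-\varphi$ is invertible in $\mathcal B^+$. By (a), its inverse is $1+f$ with $f\in\mathcal L$, and

$$f=\varphi+f*\varphi=\varphi+\varphi*f .$$

Either ideal property in the lemma then gives $f\in\mathcal S$.

**Lemma 3.** *If $\tau$ bounds $\mathrm{Ad}$, then $\mathcal S$ is a left ideal of $\mathcal L$. If $G$ acts differentiably on $A$, then $\mathcal S$ is a right ideal of $\mathcal L$. In either case $\mathcal S$ is a Fréchet algebra.*

*Proof.* We first check that elements of $\mathcal S$ are bounded in every seminorm. Let $\ell=\dim G$. Multiply $\varphi\in\mathcal S$ by a cutoff function in a chart at $e$, and apply the fundamental theorem of calculus once in each coordinate. This gives $|\varphi(e)|_m\le K\sum_YP_{0,m}(Y\varphi)$, where $Y$ runs over the words of length at most $\ell$ in a basis of $\mathfrak g$. Right translations commute with each $Y$ and preserve Haar measure. Hence

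$$\sup_{g\in G}|\varphi(g)|_m\le K\sum_YP_{0,m}(Y\varphi). \tag{8}$$

The same bound applies to every derivative of $\varphi$. A Cauchy sequence in $\mathcal S$ therefore converges, with all its derivatives, both uniformly and in $\mathcal L$. So $\mathcal S$ is complete.

Let $f\in\mathcal L$, $\varphi\in\mathcal S$ and $X\in\mathfrak g$. By (3) and (8), the convolution integrands used below and their derivatives in $g$ are dominated in each seminorm, locally uniformly in $g$. The dominating functions have the form $w(h)^k\nu(f(h^{\pm1}))$ with $\nu$ a continuous seminorm, so they are integrable. Thus the convolutions are continuous, and we may differentiate under the integral sign.

*Suppose that $\tau$ bounds $\mathrm{Ad}$.* Write $\mathrm{Ad}_{h^{-1}}X=\sum_jc_j(h)X_j$ in a basis $(X_j)$ of $\mathfrak g$. Each $c_j$ is polynomially bounded in $\tau$, so $c_jf\in\mathcal L$. Differentiating $\int f(h)\,\alpha_h(\varphi(h^{-1}g))\,dh$ gives

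$$X(f*\varphi)=\sum_j(c_jf)*(X_j\varphi). \tag{9}$$

By iteration, all derivatives of $f*\varphi$ exist, are continuous and lie in $\mathcal L$. So $f*\varphi\in\mathcal S$.

*Suppose that $G$ acts differentiably on $A$.* The derivation $\delta(a)=\frac d{dt}\big|_{t=0}\alpha_{\exp tX}(a)$ of $A$ is continuous by the Banach–Steinhaus theorem. Acting pointwise, it is continuous on $\mathcal L$ and on $\mathcal S$, and it commutes with differentiation in $g$. Write

$$(\varphi*f)(g)=\int_G\varphi(gh)\,\alpha_{gh}\big(f(h^{-1})\big)\,dh .$$

Differentiating, and using $-a\,\delta(b)=\delta(a)b-\delta(ab)$, gives

$$X(\varphi*f)=(X\varphi+\delta\varphi)*f-\delta(\varphi*f). \tag{10}$$

Again by iteration, $\varphi*f\in\mathcal S$.

In either case, iterating (9) or (10) expresses each derivative of a product as a continuous bilinear map $\mathcal S\times\mathcal S\to\mathcal L$. So multiplication on $\mathcal S$ is jointly continuous. ∎

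## 5. Proof of (c)

**Lemma 4.** *The word gauge of a compactly generated Type R Lie group bounds $\mathrm{Ad}$.*

*Proof.* Choose a basis adapted to a composition series of the $G$-module $\mathfrak g_{\mathbb C}$. Then $\mathrm{Ad}_g=\beta(g)+N(g)$, where $\beta$ is a block diagonal representation with irreducible blocks, and $N(g)$ is strictly block upper triangular.

Let $\pi$ be a block of size $k$. By Burnside's theorem, an irreducible group of complex $k\times k$ matrices spans $M_k(\mathbb C)$. So $M_k(\mathbb C)$ has a basis of the form $\pi(h_1),\dots,\pi(h_{k^2})$. The Type R condition gives

$$\big|\operatorname{tr}\big(\pi(g)\pi(h_i)\big)\big|=|\operatorname{tr}\pi(gh_i)|\le k .$$

The trace form is nondegenerate, so $\pi(G)$ is bounded. Hence some constant $K$ bounds both $\|\beta\|$ on $G$ and $\|N\|$ on $U$.

For $g=g_1\cdots g_n$ with $g_i\in U$, expand $\mathrm{Ad}_g=\prod_i\big(\beta(g_i)+N(g_i)\big)$. A term with $j$ factors $N$ vanishes if $j\ge\dim G$. Otherwise, after merging consecutive factors $\beta$, it has norm at most $K^{2j+1}$. Thus

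$$\|\mathrm{Ad}_g\|\le\sum_{j<\dim G}\binom nj K^{2j+1},$$

which is a polynomial in $n$. ∎

This completes the proof of the theorem.

## 6. The standard coefficient algebras

Corollary 7.16 of [S1] also names two special cases.

- $A=B^\infty$ is the algebra of smooth vectors of $B$. Here one assumes that the action on $B^\infty$ is tempered. We check below that this is automatic if $\tau$ bounds $\mathrm{Ad}$.
- $A=\mathcal S_H^\sigma(M)\subseteq C_0(M)$, where $(M,\sigma,H)$ is a *scaled $(G,\tau)$-space*. Here a Lie group $H\supseteq G$ acts on $M$, and $A$ consists of the $H$-smooth functions whose derivatives lie in $C_0(M)$ and decay faster than every power of $1+\sigma$. We use two parts of the definition: $\tau$ bounds $\mathrm{Ad}$ on the Lie algebra of $H$, and $\sigma(gx)$ is bounded by a polynomial in $\tau(g)$ and $\sigma(x)$.

By construction, both are dense Fréchet subalgebras on which $G$ acts differentiably [S2, §5 and Theorem A.2]. To apply part (b), we need only verify (2) and (3).

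Put $\rho=1$ and $H=G$ in the first case, and $\rho=1+\sigma$ in the second. Use the seminorms $|a|_m=\max_Y|\rho^m\,Ya|$, where $Y$ runs over the words of length at most $m$ in a basis of the Lie algebra of $H$.

By the Leibniz rule, $Y(a_1\cdots a_n)$ is a sum of at most $n^m$ products $(Y_1a_1)\cdots(Y_na_n)$. The lengths $k_i$ of the words $Y_i$ sum to at most $m$. Put $\rho^m$ on the first factor. Each product then has norm at most $|a_1|_m|a_2|_{k_2}\cdots|a_n|_{k_n}$. Since $n^m=O(2^n)$, condition (2) holds with $C=2$ and $p=2m$.

Condition (3) follows from the identity $X\alpha_g(a)=\alpha_g\big((\mathrm{Ad}_{g^{-1}}X)a\big)$ and the polynomial bounds on $\mathrm{Ad}$ and on $\sigma(gx)$.

Therefore $G\rtimes^\tau B^\infty$ and $G\rtimes^\tau\mathcal S_H^\sigma(M)$ are spectral invariant in their C\*-crossed products.

**Remark (a single weight).** The proof also gives the Banach algebra statement [S1, Corollary 7.14]: for every real $q>0$, the algebra $L^1(G,B;\,w^q\,dg)$ is spectral invariant in $\mathcal B$. Define $r$ using only the norm $P_{q,0}$. Lemma 1 applies with $C=D=1$, $p=0$ and $\nu=\nu'=0$. Replace (7) by Hölder's inequality

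$$\|u\|_1\le\big(V\|u\|_\infty\big)^\theta P_{q,0}(u)^{1-\theta},\qquad\theta=\frac q{q+d}.$$

The proof of Lemma 2 then gives $r(f)\le\|f\|_*^\theta\,r(f)^{1-\theta}$, so again $r(f)\le\|f\|_*$ for bounded $f$. The proof of (a) is unchanged.

## References

[Ba] B. A. Barnes, *Symmetric Banach \*-algebras: invariance of spectrum*, Studia Math. 141 (2000), 251–261.

[Bo] J.-B. Bost, *Principe d'Oka, K-théorie et systèmes dynamiques non commutatifs*, Invent. Math. 101 (1990), 261–333.

[CG] J.-P. Conze and Y. Guivarc'h, *Remarques sur la distalité dans les espaces vectoriels*, C. R. Acad. Sci. Paris Sér. A 278 (1974), 1083–1086.

[F1] F. I. Flores, *Polynomial growth and functional calculus in algebras of integrable cross-sections*, arXiv:2401.09730.

[F2] F. I. Flores, *Twisted convolution algebras with coefficients in a differential subalgebra*, arXiv:2309.08846.

[F3] F. I. Flores, *Harmonic analysis and automatic continuity in the context of generalized differential subalgebras*, arXiv:2508.05569.

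[H] A. Hulanicki, *On the spectrum of convolution operators on groups with polynomial growth*, Invent. Math. 17 (1972), 135–142.

[P] T. Pytlik, *On the spectral radius of elements in group algebras*, Bull. Acad. Polon. Sci. Sér. Sci. Math. Astronom. Phys. 21 (1973), 899–902.

[S1] L. B. Schweitzer, *Spectral invariance of dense subalgebras of operator algebras*, Internat. J. Math. 4 (1993), 289–317; arXiv:funct-an/9211009.

[S2] L. B. Schweitzer, *Dense m-convex Fréchet subalgebras of operator algebra crossed products by Lie groups*, Internat. J. Math. 4 (1993), 601–673; arXiv:funct-an/9211010.

[SS] E. Samei and V. Shepelska, *Norm-controlled inversion in weighted convolution algebras*, arXiv:1809.04097.
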